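\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\infl}{\operatorname{Infl}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\mida}{\mathrm{mida}}
\newcommand{\T}{\overline{T}_\alpha}
\newcommand{\pr}{\noindent\textbf{Proof:}~}
\newcommand{\epr}{\hfill\textbf{QED}\medskip}

\begin{document}

\title[On the single root characters of $UY_n(q)$]{On the single root
characters of the Sylow $p$-subgroups of untwisted Chevalley groups:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

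\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of an untwisted Chevalley group in
characteristic $p$. To each positive root $\alpha$, Himstedt, Le and Magaard
attached a family of irreducible characters of $U$ and a subquotient $\T$.
They used the characters of $\T$ to parametrize the whole family in the
classical types, and its members of minimal degree in the exceptional types.
In types $E_6$, $E_7$, $E_8$ and $F_4$ their proof is a computer calculation,
carried out one root at a time. We give a short proof of their theorems which
needs no computer and treats the minimal degree characters of all long roots
at once. It also yields a formula for the number of these characters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a power of a prime $p$ and let $Y_n(q)$ be an untwisted Chevalley
group over $\F_q$ with irreducible root system $\Phi$. The root subgroups
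$X_\beta$, $\beta\in\Phi^+$, generate a Sylow $p$-subgroup $U=UY_n(q)$. We
always assume Hypothesis~\ref{hyp:p}, which excludes $p=2$ when there are two
root lengths and also $p=3$ in type $G_2$.

Our purpose is to give a new proof of the main theorems of Himstedt, Le and
Magaard \cite{HLM} on the single root characters of $U$. In type $A_n$ these
characters include the elementary characters of Lehrer \cite{Leh} and
Andr\'e \cite{And}; see also Dipper and Guo \cite{DG}. For large $p$ the
simplest of them correspond to the elementary coadjoint orbits
\cite{Muk,Ign}. The methods of \cite{HLM} were later developed into algorithms
which parametrize all of $\Irr(U)$ in type $F_4$ \cite{GLMP} and in types
$D_6$ and $E_6$ \cite{LMP}. These also rely on machine computation, and we
know of no earlier proof of Theorem~\ref{thm:mida} below which avoids it.

We recall the definitions from \cite{HLM}. For $\alpha\in\Phi^+$, the set
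$\Irr(U)_\alpha$ of \emph{single root characters} consists of those
$\chi\in\Irr(U)$ for which $\alpha$ is the only positive root $\beta$ with
$X_\beta\le Z(\chi)$ and $X_\beta\not\le\Ker(\chi)$. Its members of least
degree are called \emph{midafis} and form the set $\Irr^\mida(U)_\alpha$.
With $\preceq$ the usual order on roots, put
\[
k(\alpha):=\{\beta\in\Phi^+\mid\beta\not\preceq\alpha\},\qquad
h(\alpha):=\{\alpha\}\cup\{\gamma\in\Phi^+\mid\alpha-\gamma\in\Phi^+\}.
\]
Apart from $\alpha$, the \emph{hook} $h(\alpha)$ consists of pairs
$\{\gamma,\alpha-\gamma\}$. An \emph{arm} $a(\alpha)$ contains one root from
each pair, the remaining roots of the pairs form the \emph{leg}
$\ell(\alpha)$, and $s(\alpha):=\Phi^+\setminus a(\alpha)$ is the
\emph{source}. Two conditions on an arm are of interest (the terms are
explained in Section~\ref{sec:nota}):
\begin{enumerate}
\item[(1)] $s(\alpha)$ is closed;
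\item[(2)] $\ell(\alpha)\cup k(\alpha)$ is normal in $s(\alpha)$.
\end{enumerate}

Assume (1). The \emph{enlarged leg} $\bar\ell(\alpha)$ is the smallest normal
subset of $s(\alpha)$ containing $\ell(\alpha)\cup k(\alpha)$, with
$k(\alpha)$ removed. Thus (2) says that $\bar\ell(\alpha)=\ell(\alpha)$.
Writing $P(M)$ for the group generated by the $X_\beta$ with $\beta\in M$, set
\[
S_\alpha:=P(s(\alpha)),\qquad
\T:=S_\alpha/P(\{\alpha\}\cup\bar\ell(\alpha)\cup k(\alpha)).
\]
The group $X_\alpha$ is also a quotient of $S_\alpha$. For $\mu\in\Irr(\T)$
and $\lambda$ in the set $\Irr(X_\alpha)^*$ of nontrivial irreducible
characters of $X_\alpha$, define
\[
\Psi(\mu,\lambda):=\bigl(\infl_{\T}^{S_\alpha}\mu\cdot
\infl_{X_\alpha}^{S_\alpha}\lambda\bigr)^U .
\]
We call an arm \emph{optimal} if it satisfies (1) and minimizes
$|\bar\ell(\alpha)|$ among the arms which do so. This is the rule by which
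arms are chosen in \cite{HLM}. The following results contain Theorems 1.1, 1.2
and 1.3 of that paper, in this order.

\begin{thm}\label{thm:classical}
Let $\Phi$ be of type $A_n$, $B_n$, $C_n$ or $D_n$ and let $\alpha\in\Phi^+$.
Some arm satisfies {\rm(1)} and {\rm(2)}, and for every such arm
\[
\Psi:\Irr(\T)\times\Irr(X_\alpha)^*\to\Irr(U)_\alpha
\]
is a bijection.
\end{thm}

\begin{thm}\label{thm:mida}
Let $\Phi$ be of any type and let $\alpha\in\Phi^+$. Optimal arms exist, and
for every optimal arm $\Psi$ restricts to a bijection
\[
\Irr^\lin(\T)\times\Irr(X_\alpha)^*\to\Irr^\mida(U)_\alpha .
\]
\end{thm}

\begin{thm}\label{thm:normal}
Let $\Phi$ be of any type, let $\alpha\in\Phi^+$, and choose an arm satisfying
{\rm(1)}. Then $\Psi$ maps $\Irr(\T)\times\Irr(X_\alpha)^*$ injectively into
$\Irr(U)_\alpha$. It is surjective if and only if {\rm(2)} holds.
\end{thm}

Theorem~\ref{thm:normal} will follow from Mackey's formula and a count of
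degrees. The real work lies in Theorem~\ref{thm:mida} when (2) cannot be
achieved, which happens for $46$ roots of $E_8$ according to \cite{HLM}. There
an arm is found for each root by a computer search. A further calculation
produces, for each root of $\bar\ell(\alpha)\setminus\ell(\alpha)$, a
``subhook'' which forces the unwanted characters to have larger degree.

We replace these calculations by two arguments. The first shows that, for an
optimal arm, every root of $\bar\ell(\alpha)\setminus\ell(\alpha)$ is a sum of
two positive roots outside the hook: otherwise an exchange between arm and leg
would shorten $\bar\ell(\alpha)$. The second is a single commutator
computation which deduces Theorem~\ref{thm:mida} from this property. In
particular we never need to know what the optimal arms are. The only
inspection of cases concerns the classical hooks and nine roots of $F_4$ and
$G_2$, and it is given in full.

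No result of \cite{HLM} is used, but several ideas come from there: the whole
construction, the explicit legs of Section~\ref{sec:classical} and of type
$F_4$, and the principle that a second decomposition of a root raises the
degree \cite[Lemma~6.4]{HLM}. Mackey's formula is the usual tool for
elementary characters in type $A_n$. Our commutator computation was suggested
by Vinberg's inequality for coadjoint orbits (see \cite{Pan}). The grading by
a root, and the correction of a root vector by vectors from the hook, occur
for Lie algebras in Ignatyev's work \cite{Ign}. The exchange argument appears
to be new.

Sections~\ref{sec:nota} and \ref{sec:hooks} contain preliminaries on roots and
hooks. We prove Theorem~\ref{thm:normal} in Section~\ref{sec:single},
Theorem~\ref{thm:classical} in Section~\ref{sec:classical}, and
Theorem~\ref{thm:mida} in Section~\ref{sec:exc}, where we also count the
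midafis.

\section{Notation and two lemmas on roots}\label{sec:nota}

This section lists the standard facts on which the proofs depend.

\subsection{Character theoretic setting}
We write $\Irr^\lin$ for the set of linear characters, and use the conventions
$y^x=x^{-1}yx$, $[y,x]=y^{-1}y^x$ and ${}^x\nu(y)=\nu(y^x)$. For characters
$\theta,\eta$ of a subgroup $S$ of a finite group $G$, Mackey's formula
\cite[\S7.3]{Ser} and Frobenius reciprocity give
\begin{equation}\label{eq:mackey}
(\theta^G,\eta^G)_G=\sum_{g\in S\backslash G/S}
(\theta,{}^g\eta)_{S\cap gSg^{-1}} .
\end{equation}
By Clifford's theorem \cite[Theorem~6.2]{Isa}, the restriction of an
irreducible character of $G$ to a normal subgroup is a multiple of the sum
over one $G$-orbit of irreducible characters.

\subsection{Lie theoretic setting}
The following assumption is in force for the whole paper.

\begin{hypo}\label{hyp:p}
In types $B_n$, $C_n$ and $F_4$ we have $p>2$, and in type $G_2$ we have
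$p>3$.
\end{hypo}

We write $\beta\prec\gamma$ if $\gamma-\beta$ is a nonempty sum of positive
roots, and $\height(\beta)$ for the height of $\beta$. A subset $M$ of a set
$Q\subseteq\Phi^+$ is \emph{upper in $Q$} if it contains every root of $Q$
which lies above a root of $M$. The set $Q$ is \emph{closed} if
$(Q+Q)\cap\Phi\subseteq Q$, and a subset $M$ of a closed set $Q$ is
\emph{normal in $Q$} if $(M+Q)\cap\Phi\subseteq M$.

Let $X_\beta=\{x_\beta(t)\mid t\in\F_q\}$. We use three facts from
\cite[Chapter~3]{Ste}. First, if $Q$ is closed, then each element of $P(Q)$ is
uniquely a product $\prod_{\beta\in Q}x_\beta(t_\beta)$, in any prescribed
order. Second, if $M$ is normal in $Q$, then $P(M)\unlhd P(Q)$. Third, for
$\beta,\gamma\in\Phi^+$ the groups $X_\beta$ and $X_\gamma$ commute unless
$\beta+\gamma$ is a root, in which case
\begin{equation}\label{eq:comm}
[x_\beta(t),x_\gamma(u)]=x_{\beta+\gamma}(C_{\beta\gamma}tu)\cdot v,
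\end{equation}
where $v$ is a product of root elements for roots $i\beta+j\gamma$ with
$i,j\ge1$ and $i+j\ge3$. The constant $C_{\beta\gamma}$ is nonzero in $\F_q$
by Hypothesis~\ref{hyp:p}.

We also need the following elementary lemma of Sommers
\cite[Lemma~3.2]{Som}.

\begin{lem}\label{la:order}
Let $\beta_0,\beta_1,\dots,\beta_r$ be positive roots whose sum is a root.
Then $\beta_1,\dots,\beta_r$ can be reordered so that
$\beta_0+\beta_1+\dots+\beta_j$ is a root for every $j$. In particular, if
$r\ge1$, then $\beta_0+\beta_i$ is a root for some $i\ge1$.
\end{lem}

\begin{lem}\label{la:steps}
Let $\beta\prec\gamma$ be positive roots, and write
$\gamma=\beta+\beta_1+\dots+\beta_r$ with $\beta_i\in\Phi^+$ and $r$ minimal.
Then $\beta+\sum_{i\in I}\beta_i$ is a root for every
$I\subseteq\{1,\dots,r\}$.
\end{lem}

\pr
By minimality, $\beta_i+\beta_j$ is not a root for $i\ne j$. So
Lemma~\ref{la:order}, with $\beta_i$ as the initial root, shows that
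$\beta+\beta_i$ is a root for each $i$. Now replace $\beta$ by $\beta+\beta_i$
and use induction on $r$.
\epr

Given $\beta\prec\gamma$, we fix one such expression and call
$\beta_1,\dots,\beta_r$ the \emph{steps} from $\beta$ to $\gamma$.

\section{Hooks, hearts and sources}\label{sec:hooks}

From now on $\alpha$ is fixed, and we abbreviate $a(\alpha)$, $\ell(\alpha)$,
$\bar\ell(\alpha)$, $s(\alpha)$, $k(\alpha)$ to $a$, $\ell$, $\bar\ell$, $s$,
$k$. Put $h^\circ:=h(\alpha)\setminus\{\alpha\}$. The map
$\gamma\mapsto\gamma':=\alpha-\gamma$ is an involution of $h^\circ$ which
reverses the order and has no fixed point.

\begin{defn}
The \emph{heart} $c$ of $\alpha$ is the set of positive roots
$\beta\prec\alpha$ outside $h^\circ$. A root of $c$ is \emph{decomposable} if
it is a sum of two roots of $c$.
\end{defn}

Thus $\Phi^+$ is the disjoint union of $a$, $\ell$, $c$, $\{\alpha\}$ and $k$.
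(In \cite{HLM} the word heart denotes $c\cup k$.) Clearly $k$ is normal in
$\Phi^+$.

\begin{lem}\label{la:upper}
The following hold.
\begin{enumerate}
\item[(a)] If $\ell$ is upper in $h^\circ$, then {\rm(1)} holds.
\item[(b)] If $\ell$ is upper in $h^\circ\cup c$, then {\rm(1)} and {\rm(2)}
hold.
\item[(c)] Optimal arms exist.
\end{enumerate}
\end{lem}

\pr
(a) Suppose that $\beta,\gamma\in\Phi^+$ and $\beta+\gamma\in a$. Applying
Lemma~\ref{la:order} to $\alpha=(\beta+\gamma)'+\beta+\gamma$, we see that
$\alpha-\beta$ or $\alpha-\gamma$ is a root. So one of $\beta,\gamma$ lies in
$h^\circ$. It lies below a root of $a$, and therefore belongs to $a$. Hence
$s$ is closed.

(b) Condition (1) follows from (a). Let $\gamma\in\ell$ and $\sigma\in s$ be
such that $\gamma+\sigma$ is a root outside $k$. This root is not $\alpha$,
because $\gamma'\notin s$. So it lies in $h^\circ\cup c$, and hence in $\ell$.

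(c) From each pair $\{\gamma,\gamma'\}$ put one root of height at least
$\height(\alpha)/2$ into the leg. This leg is upper in $h^\circ$, so some arm
satisfies (1).
\epr

Assume (1). Since $\alpha$ is not a sum of two roots of $s$, the set
$s\setminus\{\alpha\}$ is normal in $s$. Consequently
$\ell\subseteq\bar\ell\subseteq\ell\cup c$, and
\begin{equation}\label{eq:split}
S_\alpha/P(\bar\ell\cup k)\cong\T\times X_\alpha,\qquad
|\T|=q^{|c\setminus\bar\ell|}.
\end{equation}
Here the projection onto $X_\alpha$ has kernel $P(s\setminus\{\alpha\})$; it
is the map along which $\lambda$ is inflated in the definition of $\Psi$.

\section{Single root characters and Mackey's formula}\label{sec:single}

We first identify $\Irr(U)_\alpha$ with a set of characters of a quotient of
$U$. The next lemma is contained in \cite{HLM}, and we include a proof for
completeness.

\begin{lem}\label{la:single}
For $\beta\in\Phi^+$ let $U_\beta:=P(\{\rho\in\Phi^+\mid\rho\succ\beta\})$.
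\begin{enumerate}
\item[(a)] $[X_\beta,U]=U_\beta$.
\item[(b)] A character $\chi\in\Irr(U)$ lies in $\Irr(U)_\alpha$ if and only
if $P(k)\le\Ker(\chi)$ and $X_\alpha\not\le\Ker(\chi)$.
\end{enumerate}
\end{lem}

\pr
(a) The group $U_\beta$ is normal in $U$, and $X_\beta$ is central modulo
$U_\beta$ by \eqref{eq:comm}. So the normal subgroup $M:=[X_\beta,U]$ lies in
$U_\beta$. Conversely, let $\rho\succ\beta$, and assume by downward induction
that $U_\rho\le M$. Let $\beta_1,\dots,\beta_r$ be the steps from $\beta$ to
$\rho$. By Lemma~\ref{la:steps} and \eqref{eq:comm},
\[
[\dots[[x_\beta(t),x_{\beta_1}(1)],x_{\beta_2}(1)],\dots,x_{\beta_r}(1)]
\in x_\rho(Ct)\,U_\rho
\]
for all $t$, with a constant $C\ne0$. These commutators lie in $M$, so
$X_\rho\le M$.

(b) We have $X_\beta\le Z(\chi)$ if and only if $[X_\beta,U]\le\Ker(\chi)$. By
(a), the roots $\beta$ with $X_\beta\le Z(\chi)$ and
$X_\beta\not\le\Ker(\chi)$ are therefore the maximal elements of
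$\{\beta\mid X_\beta\not\le\Ker(\chi)\}$. This set has $\alpha$ as its only
maximal element exactly when it contains $\alpha$ and does not meet $k$.
\epr

Let $G:=U/P(k)$, and identify $X_\beta$ with its image in $G$ for
$\beta\preceq\alpha$. Then $Z:=X_\alpha$ is central in $G$, and
$\Irr(U)_\alpha$ is the set of irreducible characters of $G$ whose kernel does
not contain $Z$. Let $S$, $L$ and $\bar L$ be the images in $G$ of $S_\alpha$,
$P(\ell)$ and $P(\bar\ell)$.

Put $m:=\height(\alpha)$, and let $G^{(j)}$ be generated by the $X_\beta$ with
$\beta\preceq\alpha$ and $\height(\beta)\ge j$. Then
$[G^{(i)},G^{(j)}]\le G^{(i+j)}$, $G^{(m)}=Z$ and $G^{(m+1)}=1$. For
$\beta,\gamma\preceq\alpha$ with $\height(\beta)+\height(\gamma)\ge m$,
formula \eqref{eq:comm} becomes
\begin{equation}\label{eq:top}
[x_\beta(t),x_\gamma(u)]=
\begin{cases}
x_\alpha(C_{\beta\gamma}tu)&\text{if }\beta+\gamma=\alpha,\\
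1&\text{otherwise.}
\end{cases}
\end{equation}

\pr (of Theorem~\ref{thm:normal})
By \eqref{eq:split}, the pairs $(\mu,\lambda)$ correspond to the irreducible
characters $\theta$ of $S$ whose kernel contains $\bar L$ but not $Z$, and
$\Psi(\mu,\lambda)=\theta^G$. Let $\theta$ and $\eta$ be two such characters,
with $\eta$ lying over $\lambda\in\Irr(Z)^*$.

Each double coset of $S$ other than $S$ itself has a representative
$g=\prod_{\beta\in a}x_\beta(u_\beta)\ne1$. Choose $\beta$ of least height
with $u_\beta\ne0$, and put $y:=x_{\beta'}(t)\in\bar L$. By \eqref{eq:top},
\[
y^g=y\cdot x_\alpha(C_{\beta'\beta}\,tu_\beta).
\]
So $y$ lies in $S\cap gSg^{-1}$. It acts trivially on a module affording
$\theta$, and as the scalar $\lambda(x_\alpha(C_{\beta'\beta}\,tu_\beta))$ on
a module affording ${}^g\eta$. For suitable $t$ this scalar is not $1$, so the
term for $g$ in \eqref{eq:mackey} vanishes. Hence
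$(\theta^G,\eta^G)=(\theta,\eta)$, and the characters $\Psi(\mu,\lambda)$ are
irreducible and pairwise distinct. They lie in $\Irr(U)_\alpha$, and
\begin{equation}\label{eq:degree}
\Psi(\mu,\lambda)(1)=q^{|a|}\mu(1).
\end{equation}

The squares of these degrees add up to $(q-1)q^{2|a|+|c\setminus\bar\ell|}$.
The corresponding sum over all of $\Irr(U)_\alpha$ is
$|G|-|G/Z|=(q-1)q^{2|a|+|c|}$. So $\Psi$ is surjective if and only if
$\bar\ell\cap c=\emptyset$, which is (2).
\epr

\section{Legs in the classical groups}\label{sec:classical}

In view of Theorem~\ref{thm:normal}, the classical types only require us to
exhibit suitable legs. We use the coordinates of \cite[Planches]{Bou}, with
simple roots $\alpha_1,\dots,\alpha_n$.

\begin{prop}\label{prop:classical}
Suppose that the simple roots occurring in $\alpha$ generate a subsystem of
classical type. Then some arm satisfies {\rm(1)} and {\rm(2)}.
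\end{prop}

\pr
By Lemma~\ref{la:upper}(b) it suffices to find a leg which is upper in
$h^\circ\cup c$. This depends only on the roots below $\alpha$, so we may
assume that $\Phi$ is classical and that every simple root occurs in $\alpha$.
In each case we list all decompositions of $\alpha$ into two positive roots
and let $\ell$ consist of the first summands.

In type $A_n$ we have $\alpha=e_1-e_{n+1}=(e_j-e_{n+1})+(e_1-e_j)$ for
$1<j\le n$. The leg consists of all roots $\beta\prec\alpha$ involving
$\alpha_n$, so it is upper. For $\alpha=e_1=(e_1-e_j)+e_j$ in type $B_n$, the
leg consists of all $\beta\prec\alpha$ involving $\alpha_1$. For
$\alpha=2e_1=(e_1+e_j)+(e_1-e_j)$ in type $C_n$, it consists of all
$\beta\prec\alpha$ involving both $\alpha_1$ and $\alpha_n$. These legs are
upper as well.

There remains $\alpha=e_1+e_i$ with $i>1$, in type $B_n$, $C_n$ or $D_n$. The
decompositions are
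\[
(e_j+e_i)+(e_1-e_j)\quad(1<j<i),\qquad
(e_1\pm e_j)+(e_i\mp e_j)\quad(j>i),
\]
together with $e_1+e_i$ in type $B_n$ and $(e_1-e_i)+2e_i$ in type $C_n$. Let
$\gamma\in\ell$ and $\gamma\prec\beta\prec\alpha$. The sum $\pi_r$ of the
first $r$ coordinates is nonnegative on $\Phi^+$, so
$\pi_r(\gamma)\le\pi_r(\beta)\le\pi_r(\alpha)$ for all $r$.

If $\gamma=e_j+e_i$ with $1<j<i$, then $\pi_{i-1}(\beta)=1$ and
$\pi_i(\beta)=2$. Thus $\beta=e_r+e_i$ with $1<r<i$, and $\beta\in\ell$. For
the other $\gamma$ we get $\pi_1(\beta)=\dots=\pi_{i-1}(\beta)=1$, so $\beta$
is $e_1$ or $e_1\pm e_j$ with $j\ge i$. As $\beta\ne\alpha$, it lies in $\ell$
unless $\beta=e_1-e_i$ and the type is $B_n$ or $D_n$. In those types
$\pi_i(\beta)\ge\pi_i(\gamma)=1$ rules this out.
\epr

\pr (of Theorem~\ref{thm:classical})
Combine Proposition~\ref{prop:classical} with Theorem~\ref{thm:normal}.
\epr

\section{Midafis of the exceptional groups}\label{sec:exc}

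We now turn to Theorem~\ref{thm:mida}. If $\Phi$ has only one root length, all
its roots count as long.

\subsection{Short roots}

\begin{lem}\label{la:short}
If $\alpha$ is short, or if $\Phi$ is of type $G_2$, then some arm satisfies
{\rm(1)} and {\rm(2)}.
\end{lem}

\pr
By Proposition~\ref{prop:classical} we may assume that $\Phi$ is of type $F_4$
or $G_2$ and that every simple root occurs in $\alpha$. This leaves the nine
roots of Table~\ref{tab:small} in the appendix. Let the first summands in that
table form the leg. Comparing coefficients shows that no second summand and no
root of the heart lies above a first summand. So Lemma~\ref{la:upper}(b)
applies.
\epr

\subsection{Optimal arms of long roots}
In this subsection and the next, $\alpha$ is long. The linear function
$d(\beta):=2(\beta,\alpha)/(\alpha,\alpha)$ then takes only the values
$-1,0,1$ on $\Phi^+\setminus\{\alpha\}$. If $\beta\in h^\circ$, then
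$d(\beta)+d(\beta')=2$ forces $d(\beta)=1$. Conversely, if $d(\beta)=1$, then
$\alpha-\beta$ is a root. So for positive roots $\beta\prec\alpha$ we have
\[
\beta\in h^\circ\iff d(\beta)=1,\qquad \beta\in c\iff d(\beta)\le0 .
\]

\begin{lem}\label{la:long}
The following hold.
\begin{enumerate}
\item[(a)] If $\gamma\in h^\circ$ and $\gamma\prec\beta\prec\alpha$, then all
steps from $\gamma$ to $\beta$ lie in $c$.
\item[(b)] If {\rm(1)} holds, then
$\bar\ell=\{\beta\prec\alpha\mid\beta\succeq\gamma\text{ for some }
\gamma\in\ell\}$, and $\ell$ is upper in $h^\circ$.
\item[(c)] If {\rm(1)} holds, then $N:=\bar L\times Z$ is an abelian normal
subgroup of $G$.
\end{enumerate}
\end{lem}

\pr
(a) For each step $\delta$, the sum $\gamma+\delta$ is a root below $\alpha$
and different from it. Hence $1+d(\delta)\le1$.

(b) Every root of $\bar\ell$ arises from a root of $\ell$ by adding roots of
$s$, which gives one inclusion. The other follows from (a) and
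Lemma~\ref{la:steps}, since $c\subseteq s$. Finally $\ell$ is upper in
$h^\circ$ because $\bar\ell\cap h^\circ=\ell$.

(c) By (b), $\bar\ell\cup\{\alpha\}\cup k$ is upper in $\Phi^+$, so $N$ is
normal. If a sum of two roots of $\bar\ell$ were $\preceq\alpha$, we would
find $\gamma_1,\gamma_2\in\ell$ with $\gamma_1+\gamma_2\preceq\alpha$. Then
$\gamma_1\preceq\gamma_2'\in a$, contrary to (b). So $N$ is abelian.
\epr

The next lemma is the basis of the exchange argument.

\begin{lem}\label{la:key}
Let $\gamma\in h^\circ$ and $\sigma,\tau\in c$. If $\gamma\prec\tau$ and
$\gamma'\prec\sigma$, then $\tau$ is decomposable.
\end{lem}

\pr
The steps from $\gamma$ to $\tau$ lie in $c$, and since $d(\tau)<d(\gamma)$,
one of them, say $\delta$, has $d(\delta)=-1$. If there is a further step
$\varepsilon$, then $\tau-\varepsilon$ is a positive root with
$d(\tau-\varepsilon)\le d(\gamma+\delta)=0$, and
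$\tau=(\tau-\varepsilon)+\varepsilon$ is decomposable. So we may assume that
$\tau=\gamma+\delta$.

In the same way, some step $\eta$ from $\gamma'$ to $\sigma$ has $d(\eta)=-1$.
From $\gamma'+\eta\preceq\sigma\prec\alpha$ we get $\eta\prec\gamma$. Every
step $\beta$ from $\eta$ to $\gamma$ has $d(\beta)\in\{0,1\}$, because
$\eta+\beta$ is a positive root. As $d(\gamma)-d(\eta)=2$, exactly two of these
steps, say $\beta_1$ and $\beta_2$, have $d=1$. By Lemma~\ref{la:steps},
\[
\gamma-\beta_1,\qquad\gamma-\beta_2,\qquad\eta_0:=\gamma-\beta_1-\beta_2
\]
are positive roots, on which $d$ takes the values $0$, $0$ and $-1$.

Now apply Lemma~\ref{la:order} to $\tau=\delta+\eta_0+\beta_1+\beta_2$. The
sum $\delta+\eta_0$ is not a root, since $d(\delta+\eta_0)=-2$. Hence
$\delta+\beta_i$ is a root for some $i$. In
$\tau=(\delta+\beta_i)+(\gamma-\beta_i)$ both summands have $d=0$, so both lie
in $c$.
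\epr

\begin{prop}\label{prop:exchange}
For an optimal arm, every root of $\bar\ell\cap c$ is decomposable.
\end{prop}

\pr
Suppose that $\tau\in\bar\ell\cap c$ is not decomposable. Put
$D:=\{\gamma\in h^\circ\mid\gamma\prec\tau\}$ and
$D':=\{\gamma'\mid\gamma\in D\}$. By Lemma~\ref{la:key}, no root of $c$ lies
above a root of $D'$. In particular $D\cap D'=\emptyset$. Therefore
\[
\ell_1:=(\ell\setminus D)\cup D'
\]
contains exactly one root of each pair $\{\gamma,\gamma'\}$, and is a leg. The
sets $\ell$, $h^\circ\setminus D$ and $D'$ are upper in $h^\circ$, hence so is
$\ell_1$. By Lemma~\ref{la:upper}(a) the new arm satisfies (1).

By Lemma~\ref{la:long}(b), $\bar\ell_1\cap c$ consists of the roots of $c$
which lie above a root of $\ell\setminus D$. This set is contained in
$\bar\ell\cap c$ and does not contain $\tau$. So $|\bar\ell_1|<|\bar\ell|$,
contradicting optimality.
\epr

\subsection{Characters of minimal degree for long roots}

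\begin{prop}\label{prop:minimal}
Assume that {\rm(1)} holds and that every root of $\bar\ell\cap c$ is
decomposable. Let $\chi\in\Irr(U)_\alpha$. Then $\chi(1)\ge q^{|a|}$, and if
equality holds, then $\chi=\Psi(\mu,\lambda)$ with $\mu$ linear.
\end{prop}

\pr
Let $V$ be a $G$-module affording $\chi$, and let $Z$ act on it through
$\lambda\in\Irr(Z)^*$. By Lemma~\ref{la:long}(c) and Clifford's theorem, the
linear characters of $N$ occurring in $V$ form a single $G$-orbit $\Omega$.

\smallskip
\emph{Step 1. Let $\nu\in\Omega$, $\kappa\in\Irr(L)$ and $0\le j<m$. If $\nu$
and $\kappa$ agree on $L\cap G^{(j+1)}$, then $({}^x\nu)|_L=\kappa$ for some
$x\in G^{(m-j)}$.}

For $j=0$ take $x=1$. For $j>0$ let $x_0:=\prod x_{\gamma'}(u_\gamma)$, where
$\gamma$ runs through the roots of height $j$ in $\ell$. Then
$x_0\in G^{(m-j)}$, so $x_0$ centralizes $L\cap G^{(j+1)}$. For each of these
$\gamma$, formula \eqref{eq:top} gives
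\[
{}^{x_0}\nu(x_\gamma(t))=\nu(x_\gamma(t))\,
\lambda(x_\alpha(C_{\gamma\gamma'}\,tu_\gamma)).
\]
As $u_\gamma$ varies, the last factor runs through all characters of
$X_\gamma$. So we can choose the $u_\gamma$ such that ${}^{x_0}\nu$ agrees
with $\kappa$ on $L\cap G^{(j)}$. Induction on $j$ completes the step.

\smallskip
Since $L\cap G^{(m)}=1$, the case $j=m-1$ shows that every character in
$\Irr(L)$ occurs in $V$. Hence $\chi(1)\ge|L|=q^{|a|}$. Assume from now on
that equality holds, so that each of them occurs exactly once. Then exactly
one $\nu\in\Omega$ is trivial on $L$, and its eigenspace $W\subseteq V$ is a
line. Every element of $G$ which fixes $\nu$ stabilizes $W$.

\smallskip
\emph{Step 2. The character $\nu$ is trivial on $\bar L$.}

Suppose not, and choose $\sigma\in\bar\ell$ of greatest height $j$ with $\nu$
nontrivial on $X_\sigma$. Then $\nu$ is trivial on $\bar L\cap G^{(j+1)}$. As
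$\sigma\notin\ell$, we can write $\sigma=\varepsilon_1+\varepsilon_2$ with
$\varepsilon_1,\varepsilon_2\in c$. Let $j_1,j_2$ be their heights, so that
$j_1+j_2=j<m$. For $t\in\F_q$ put $y_1:=x_{\varepsilon_1}(t)$ and
$y_2:=x_{\varepsilon_2}(1)$.

The element $y_1$ lies in $S$, so it normalizes $\bar L$, and
\[
[L\cap G^{(j_2+1)},y_1]\le\bar L\cap G^{(j+1)}\le\Ker(\nu).
\]
Thus ${}^{y_1}\nu$ is trivial on $L\cap G^{(j_2+1)}$. By Step 1 there is
$x_1\in G^{(m-j_2)}$ such that ${}^{x_1y_1}\nu$ is trivial on $L$, which means
that $x_1y_1$ fixes $\nu$. Likewise $x_2y_2$ fixes $\nu$ for some
$x_2\in G^{(m-j_1)}$. Both elements act on the line $W$, so their commutator
acts trivially on it.

Since $\varepsilon_1$ and $\varepsilon_2$ lie outside the hook, \eqref{eq:top}
shows that $x_1$ commutes with $y_2$ and that $x_2$ commutes with $y_1$. Also
$x_1$ commutes with $x_2$, because $2m-j>m$. Therefore
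\[
[x_1y_1,x_2y_2]=[y_1,x_2y_2]=[y_1,y_2]
=x_\sigma(C_{\varepsilon_1\varepsilon_2}t)\cdot v,
\]
with $v$ as in \eqref{eq:comm}. By Lemma~\ref{la:order}, the roots occurring
in $v$ arise from $\sigma$ by successively adding $\varepsilon_1$ or
$\varepsilon_2$, so they lie in $\bar\ell\cup k$. Hence
$v\in\bar L\cap G^{(j+1)}$, and we obtain
$\nu(x_\sigma(C_{\varepsilon_1\varepsilon_2}t))=1$ for all $t$. This
contradicts the choice of $\sigma$.

\smallskip
By Step 2, $\nu$ is trivial on the normal subgroup $\bar L$ of $S$. As $Z$ is
central, $S$ fixes $\nu$. So $S$ acts on $W$ by a linear character $\theta$
which is trivial on $\bar L$ and lies over $\lambda$. By Frobenius reciprocity
$\chi$ is a constituent of $\theta^G$, and both have degree $q^{|a|}$. Thus
$\chi=\theta^G=\Psi(\mu,\lambda)$ for some linear $\mu$.
\epr

\subsection{Proof of Theorem \ref{thm:mida}}
The root $\alpha$ is arbitrary again.

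\medskip
\pr (of Theorem~\ref{thm:mida})
Optimal arms exist by Lemma~\ref{la:upper}(c); fix one. By
Theorem~\ref{thm:normal}, $\Psi$ is an injection into $\Irr(U)_\alpha$. By
\eqref{eq:degree}, $\Psi(\mu,\lambda)$ has degree $q^{|a|}$ if $\mu$ is linear
and larger degree otherwise. It remains to see that every
$\chi\in\Irr(U)_\alpha$ with $\chi(1)\le q^{|a|}$ lies in the image of $\Psi$.

If $\alpha$ is long, this follows from Propositions~\ref{prop:exchange} and
\ref{prop:minimal}. If $\alpha$ is short, then some arm satisfies (1) and (2)
by Lemma~\ref{la:short}. Our optimal arm then satisfies (2) as well, and
$\Psi$ is surjective by Theorem~\ref{thm:normal}.
\epr

The number of midafis can now be read off from the root system without
choosing an arm.

\begin{cor}\label{cor:count}
Let $e$ be the number of roots in the heart of $\alpha$ which are not
decomposable. There are $(q-1)q^e$ midafis for $\alpha$, each of degree
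$q^{|h^\circ|/2}$.
\end{cor}

\pr
Take an optimal arm and put $R:=(s+s)\cap\Phi$. By \eqref{eq:comm},
Lemma~\ref{la:order} and downward induction on the height,
$[S_\alpha,S_\alpha]=P(R)$. So $\T$ has $q^{|c\setminus(R\cup\bar\ell)|}$
linear characters. Decomposable roots lie in $R$. Conversely, a root of
$c\cap\bar\ell$ is decomposable by Proposition~\ref{prop:exchange} (for short
$\alpha$ there is no such root). A root of $c\cap R$ outside $\bar\ell$ is a
sum of two roots of $s$, neither of which lies in $\ell$, so it is
decomposable too. Now apply Theorem~\ref{thm:mida}.
\epr

\begin{rem}\rm
(a) For long $\alpha$, the roots counted by $e$ are the simple roots
$\delta\prec\alpha$ with $d(\delta)=-1$ and those simple roots of the
subsystem $\Phi\cap\alpha^\perp$ which lie below $\alpha$. For example, the
root $\alpha=e_2+e_8$ of $E_8$ has $e=1+7$. This gives the $q^8(q-1)$ midafis
found by computer in \cite{HLM}, where this root is called $\alpha_{115}$.

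(b) Condition (1) alone does not suffice in Theorem~\ref{thm:mida}. In type
$D_4$ with central node $\alpha_2$, take
$\alpha=\alpha_1+\alpha_2+\alpha_3+\alpha_4$ and
$\ell=\{\alpha_1,\alpha-\alpha_3,\alpha-\alpha_4\}$. Then (1) holds and
$|\T|=q^3$, but there are $q^4(q-1)$ midafis.

(c) When (2) cannot be achieved, the search in \cite[Remark~8.7]{HLM}
minimizes $|\bar\ell|$ only among the arms which satisfy (1) and make $N$
abelian and normal. By Lemmas~\ref{la:short} and \ref{la:long}(c) this is no
restriction. So the arms selected there are optimal in our sense.
\end{rem}

\section*{Appendix}

Roots are written as strings of coefficients, with the simple roots numbered
as in \cite{Bou}. The positive roots of $G_2$ are $10$, $01$, $11$, $21$,
$31$, $32$. Those of $F_4$ are
\begin{align*}
\text{long: }&1000,\ 0100,\ 1100,\ 0120,\ 1120,\ 1220,\ 0122,\ 1122,\ 1222,\
1242,\ 1342,\ 2342;\\
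\text{short: }&0010,\ 0001,\ 0110,\ 0011,\ 1110,\ 0111,\ 1111,\ 0121,\ 1121,\
1221,\ 1231,\ 1232.
\end{align*}

\setcounter{table}{0}
\renewcommand{\thetable}{A.\arabic{table}}
\begin{table}[ht]
\caption{Hooks and hearts of the roots of full support in $G_2$, and of the
short ones in $F_4$.}\label{tab:small}
\begin{tabular}{|c|l|l|}
\hline
$\alpha$ & All decompositions (leg $+$ arm) & Heart\\
\hline
$11$ & $01+10$ & \\
$21$ & $11+10$ & $01$\\
$31$ & $21+10$ & $01$, $11$\\
$32$ & $21+11$, \ $31+01$ & $10$\\
\hline
$1111$ & $1100+0011$, \ $1110+0001$, \ $0111+1000$ & $0100$, $0010$, $0110$\\
\hline
$1121$ & $1110+0011$, \ $1120+0001$, \ $1111+0010$, & $0100$, $1100$, $0110$,\\
       & $0121+1000$ & $0120$, $0111$\\
\hline
$1221$ & $0111+1110$, \ $1111+0110$, \ $0121+1100$, & $1000$, $0010$, $0011$,\\
       & $1121+0100$, \ $1220+0001$ & $0120$, $1120$\\
\hline
$1231$ & $1120+0111$, \ $1111+0120$, \ $0121+1110$, & $1000$, $0100$, $1100$,\\
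       & $1220+0011$, \ $1121+0110$, \ $1221+0010$ & $0001$\\
\hline
$1232$ & $1111+0121$, \ $1121+0111$, \ $1221+0011$, & $1000$, $0100$, $1100$,\\
       & $1231+0001$, \ $0122+1110$, \ $1122+0110$, & $0120$, $1120$, $1220$\\
       & $1222+0010$ & \\
\hline
\end{tabular}
\end{table}

\end{document}
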